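# A short proof of the criterion for macroscopic circles, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurel-Gurevich, Jerison and Nachmias characterised the absence of large circles in a circle packing by vertex extremal length. They deduced that the largest circle in the packing of the mated-CRT map has radius $O(1/\log(1/\varepsilon))$ with high probability. We reprove all their theorems at full strength, without Möbius maps or dyadic annuli. One further paragraph gives the sharp order in the criterion and improves the bound for the mated-CRT map to $\varepsilon^c$.

## 1. Results

Let $(G,\rho)$ be a *rooted triangulation with boundary*. Thus $G$ is a finite simple connected planar map, its inner faces are triangles, its outer face is bounded by a simple cycle, and $\rho$ is a vertex not on that cycle.

By Koebe's theorem [11, Claim 4.9], $G$ has a packing by closed discs $D_u\subset\overline{\mathbb D}$, with centres $c_u$ and radii $r_u$, such that $c_\rho=0$ and the discs of outer vertices touch the unit circle. Put $r_{\max}=\max_u r_u$. We write $B(z,r)$ for an open disc.

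Given weights $m(u)\ge0$, not all zero, the length of a path $\omega$ is $\operatorname{len}_m(\omega)=\sum_{u\in\omega}m(u)$. Paths may repeat vertices, and each visited vertex is counted once. Cannon's *vertex extremal length* [2] of a family $\Gamma$ of paths is
$$
\operatorname{VEL}(\Gamma)=\sup_m\frac{\inf_{\omega\in\Gamma}\operatorname{len}_m(\omega)^2}{\sum_u m(u)^2}.
$$
Let $\Gamma_v^\partial$ be the family of paths from $v$ to an outer vertex. For $v\neq\rho$, let $\Gamma_{\rho,v}$ be the family of paths from $v$ to $v$ with winding number $1$ around $\rho$. Set $\operatorname{VEL}(\Gamma_{\rho,\rho})=0$ and
$$
M=\min_v\ \max\{\operatorname{VEL}(\Gamma_{\rho,v}),\ \operatorname{VEL}(\Gamma_v^\partial)\}.
$$

**Theorem 1** (Gurel-Gurevich, Jerison and Nachmias [1, Theorems 1.1 and 1.2]).

- **(a)** $\operatorname{VEL}(\Gamma_{\rho,v})\le 4/r_v$ for every $v\ne\rho$.
- **(b)** $\operatorname{VEL}(\Gamma_v^\partial)\le 1+\frac12\log(1/r_v)$ for every $v$.
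- **(c)** $M\ge\frac1{192}\log(1/r_{\max})$.

In [1], part (c) is stated with an unspecified universal constant. Applied to a largest disc, (a) and (b) give $M\le4/r_{\max}$. Hence, along any sequence of triangulations, $r_{\max}\to0$ if and only if $M\to\infty$. This is the criterion [1, Corollary 1.3].

We also close the exponential gap between these two bounds on $M$.

**Theorem 2.** $M\le192+36\log(1/r_{\max})$.

**Theorem 3.** For each $\gamma\in(0,2)$ there is $c>0$ such that, for all sufficiently small $\varepsilon$, the mated-CRT triangulation of [1, §1.2] satisfies $r_{\max}\le\varepsilon^c$ with probability at least $1-\varepsilon^c$.

The model is recalled in Section 4. Theorem 3 contains [1, Theorem 1.4], where the bound is $C/\log(1/\varepsilon)$.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [1]. Huang, Wang, Wu and Meng [8, §3] prove a spherical variant. Their upper bound has order $r^{-2}$, and their lower bound again uses dyadic annuli.

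Holden and Yu [9] prove that circle packings of mated-CRT maps converge to Liouville quantum gravity. I know that paper only through the account in [8, §1.4]. To my knowledge, Theorems 2 and 3 are new.

### What is simpler

The proof is built on the *apparent size* $r_u/|c_u-c_v|$ of $D_u$ as seen from $c_v$. This number controls the angle that $D_u$ subtends. For discs that are not too close, it also controls the range of $\log|z-c_v|$ on $D_u$. One inequality for apparent sizes (Lemma 4) therefore gives both (b) and (c). The lower-bound argument allows overlapping discs, so it also applies unchanged to the mated-CRT map.

| Result | Steps of [1] that are no longer needed |
|---|---|
| (b) | Uniqueness of the packing, a second packing centred at $v$, the formula for radii under Möbius maps, and a separate case for outer vertices |
| (c) | Dyadic annuli, margins for discs that straddle them, and a separate area estimate |
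| Mated-CRT map | A repetition of the annulus argument, the net of centres with its annuli (one square grid suffices), and the extension of a connectivity result of [5] to lines of arbitrary slope |

Some ingredients are retained. Averaging over rays and circles is the classical length–area method [3, 4], used here as in [1]. The area count for (a) is that of [1], and the first step of Lemma 4 is a form of their subharmonicity step. Apparent size is the natural discretisation of the metric $|dz|/|z|$, and similar sums over mated-CRT cells appear in [7, §5].

## 2. Proof of Theorem 1

We use two standard observations.

**Averaging.** If $\omega$ is a random path in $\Gamma$, then $\inf_\Gamma\operatorname{len}_m\le\sum_u m(u)\,\mathbb P(u\in\omega)$. By Cauchy–Schwarz,
$$
\operatorname{VEL}(\Gamma)\le\sum_u\mathbb P(u\in\omega)^2. \tag{1}
$$

**Curves trace paths.** Regard the exterior of $\mathbb D$ as one more disc. We then have a packing of a triangulated sphere, so every gap is a curvilinear triangle between three mutually tangent discs. Hence a curve in $\overline{\mathbb D}$ made of finitely many segments and circular arcs traces a path in $G$: list the discs $D_u$ that it meets, in order.

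If the curve ends on the unit circle, the path ends at an outer vertex. If the curve is closed and misses $D_\rho$, the path has the same winding number around $0$. Indeed, each passage between two discs can be straightened inside the union of those discs and the gap crossed, which is simply connected and misses $0$.

### The packing inequality

**Lemma 4.** Suppose finitely many discs, with centres $c_i$ and radii $r_i$, have disjoint interiors and avoid $B(c,\delta)$. Put $S=\sum_i r_i^2$. Then
$$
\sum_i\frac{r_i^2}{|c_i-c|^2}\le\log\Big(1+\frac S{\delta^2}\Big).
$$

*Proof.* Take $c=0$, and let $U$ be the union of the discs. The holomorphic function $z^{-2}$ has mean $c_i^{-2}$ on the $i$th disc, so the left side is at most $\frac1\pi\int_U|z|^{-2}\,dA$. Among sets of area $\pi S$ outside $B(0,\delta)$, this quantity is largest for the one closest to $0$. That set is the annulus $\delta^2\le|z|^2\le\delta^2+S$, for which the value is $\log(1+S/\delta^2)$. ∎

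### Proof of (b)

Draw a ray from $c_v$ to the unit circle in a uniformly random direction. It traces a path in $\Gamma_v^\partial$. Let $p_u$ be the probability that it meets $D_u$. Then $p_v=1$, and for $u\ne v$,
$$
p_u=\frac1\pi\arcsin\frac{r_u}{|c_u-c_v|}\le\frac{r_u}{2|c_u-c_v|}.
$$
Apply Lemma 4 to the discs other than $D_v$, with $c=c_v$, $\delta=r_v$ and $S\le1-r_v^2$. This gives
$$
\sum_u p_u^2\le1+\tfrac12\log(1/r_v), \tag{2}
$$
and (b) follows from (1). ∎

### Proof of (a)

Let $r_\rho\le t_1<t_2\le1$, and choose $t$ uniformly in $(t_1,t_2)$. Let $p'_u$ be the probability that the circle $|z|=t$ meets $D_u$.

For $u\ne\rho$, the radial diameter of $D_u$ meets the annulus $t_1\le|z|\le t_2$ in a segment of length $p'_u(t_2-t_1)$. The disc with this segment as diameter lies both in $D_u$ and in the annulus. Comparing areas,
$$
\sum_u (p'_u)^2\le\frac{4(t_2^2-t_1^2)}{(t_2-t_1)^2}=4\,\frac{t_2+t_1}{t_2-t_1}. \tag{3}
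$$
Take $t_1=|c_v|-r_v$ and $t_2=|c_v|+r_v$. The circle then traces a path in $\Gamma_{\rho,v}$, and the right side of (3) is $4|c_v|/r_v\le4/r_v$. Now apply (1). ∎

### Proof of (c)

We state the argument so that it also covers Section 4.

**Lemma 5.** Let $0<\delta\le1/81$. Assign to each vertex $u$ of $G$ a closed disc $\Delta_u$ with centre $z_u$ and radius $s_u\le\delta$. The discs may overlap. Suppose that:

- **(i)** discs of adjacent vertices intersect;
- **(ii)** $|z_u-z_\rho|\ge2/3$ for every outer vertex $u$;
- **(iii)** if a closed path winds once around $\rho$, the convex hull of its discs contains $z_\rho$;
- **(iv)** for some $K>0$ and every $v$,
$$
\sum_{u:\,|z_u-z_v|\ge2\delta}\frac{s_u^2}{|z_u-z_v|^2}\le K\log(1/\delta).
$$

Then $M\ge\log(1/\delta)/(64K)$.

*Proof.* Fix $v$ and write $d_u=|z_u-z_v|$. Put $m(u)=s_u/d_u$ if $d_u\ge2\delta$, and $m(u)=0$ otherwise. Let $\Gamma=\Gamma_v^\partial$ if $d_\rho\le1/3$, and $\Gamma=\Gamma_{\rho,v}$ otherwise.

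The union of the discs along any $\omega\in\Gamma$ is connected and contains $z_v$. By (ii) or (iii) respectively, it is not contained in $B(z_v,1/3)$. So the intervals $[d_u-s_u,d_u+s_u]$, for $u\in\omega$, cover $[3\delta,1/3]$.

Only intervals with $d_u\ge2\delta$ contribute. On each of these, the integral of $dt/t$ is at most $2s_u/(d_u-s_u)\le4m(u)$. Thus
$$
4\operatorname{len}_m(\omega)\ge\log\frac1{9\delta}\ge\frac12\log\frac1\delta .
$$
By (iv), $\sum_u m(u)^2\le K\log(1/\delta)$. Hence $\operatorname{VEL}(\Gamma)\ge\log(1/\delta)/(64K)$. ∎

To prove (c), put $\delta=r_{\max}$. The weight $\mathbf 1_{\{v\}}$ shows that $\operatorname{VEL}(\Gamma_v^\partial)\ge1$ for every $v$, so we may assume $\delta\le1/81$.

Take $\Delta_u=D_u$. Conditions (i)–(iii) are immediate. The discs counted in (iv) avoid $B(c_v,\delta)$, so Lemma 4 bounds the sum by $\log(1+\delta^{-2})\le3\log(1/\delta)$. Lemma 5 with $K=3$ gives (c). ∎

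## 3. Proof of Theorem 2

Let $D_v$ be a largest disc. By (b), it suffices to bound $\operatorname{VEL}(\Gamma_{\rho,v})$ when $v\ne\rho$. In that case $|c_v|\ge r_v+r_\rho\ge2r_\rho$.

Condition the random ray from $c_v$ to make an angle $\theta\in(\pi/6,\pi/3)$, on either side, with the direction towards $0$. This event has probability $1/6$, so the conditioned ray meets $D_u$ with probability at most $6p_u$. Its distance from $0$ is $|c_v|\sin\theta\in(r_\rho,7/8)$. It therefore misses $D_\rho$ and meets every circle $|z|=t$ with $7/8<t<1$.

Choose $t$ uniformly in $(7/8,1)$. Follow the ray to that circle, go once around the circle, and return along the ray. This traces a path in $\Gamma_{\rho,v}$. By (1), (2) and (3),
$$
\operatorname{VEL}(\Gamma_{\rho,v})\le\sum_u(6p_u+p'_u)^2
\le72\Big(1+\frac12\log\frac1{r_v}\Big)+2\cdot60
=192+36\log\frac1{r_v}. \qquad ∎
$$

The choice of a largest disc matters. For a rim vertex $v$ of the wheel with $n$ spokes, $\operatorname{VEL}(\Gamma_{\rho,v})=n$ and $r_v\sim\pi/n$. So the order of (a) cannot be improved for general $v$.

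## 4. The mated-CRT map

### The model

Fix $\gamma\in(0,2)$. The mated-CRT map $\mathcal G^\varepsilon$ [10, 6] is an infinite loopless plane triangulation in which every closed path encloses finitely many vertices. Its vertices $u$ carry compact connected *cells* $H_u\subset\mathbb C$ with non-empty interior. The cells form a locally finite cover of the plane, and cells of adjacent vertices intersect. As in [1], we dilate the cells of [6] by a factor of $2$.

On the event in (F2) below, [1, §1.2] defines a rooted triangulation with boundary $(G,\rho)$, called $(\mathcal G_2^\varepsilon,\rho)$ there, as follows.

1. Take the subgraph induced by the vertices whose cells meet $\mathbb D$. Let $G_0$ be its block (maximal 2-connected subgraph) containing the vertices whose cells meet $B(0,1-\varepsilon^q)$.
2. Add everything enclosed by the outer cycle of $G_0$.
3. Collapse each double edge, erasing what it encloses. The result $G$ is a submap of $\mathcal G^\varepsilon$ with the same outer cycle as $G_0$.
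4. Take a vertex $o$ with $0\in H_o$. Let $\rho=o$ if $o$ survives. Otherwise $\rho$ is a surviving endpoint of a double edge that enclosed $o$.

### Probabilistic input

We use three results of Gwynne, Miller and Sheffield, as [1] does. They concern only the cells, not circle packings or extremal length. There are constants $q,\alpha,A>0$, depending only on $\gamma$, for which the following hold.

- **(F1)** Almost surely, for every horizontal segment, the vertices whose cells meet it induce a connected subgraph [5, proof of Proposition 3.1, "Connectivity along lines"].
- **(F2)** With probability $1-O(\varepsilon^\alpha)$, every cell meeting $B(0,3/2)$ has diameter at most $\varepsilon^q$ [6, Lemma 2.7].
- **(F3)** For each open square $Q\subset B(0,3/2)$, with probability $1-O(\varepsilon^\alpha)$ uniformly in $Q$,
$$
\sum_{u:\,H_u\cap Q\ne\varnothing}\operatorname{diam}(H_u)^2\le A\big(\operatorname{area}(Q)+\varepsilon^\alpha\big).
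$$
This is [6, Lemma 3.1] with $f\equiv1$ and the degree factor dropped.

### Proof of Theorem 3

Put $\delta=\varepsilon^{\min(q,\alpha/4)}$, and take $\varepsilon$ small enough that $\delta\le1/81$. Apply (F3) to the $O(\delta^{-2})$ open squares of the grid $\delta\mathbb Z^2$ that lie in $B(0,3/2)$. With probability $1-O(\varepsilon^{\alpha/2})$, the events in (F1) and (F2) hold and each of these sums is at most $2A\delta^2$. Work on this event.

Choose $z_u\in H_u$ off the grid lines and put $s_u=\operatorname{diam}H_u$, so that $H_u\subset\Delta_u$. We verify the hypotheses of Lemma 5 using one observation.

> $(*)$ If a closed path $\omega$ in $\mathcal G^\varepsilon$ winds around $u$, then $H_u$ lies in the convex hull of the cells of $\omega$.

Indeed, let $z\in H_u$. By (F1), the cells meeting either horizontal half-line from $z$ form an infinite connected subgraph containing $u$. This subgraph must contain a vertex of $\omega$. So both half-lines meet cells of $\omega$, which proves $(*)$.

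*Radii.* Cells of outer vertices meet $\mathbb D$, so they lie in $\{|z|\le1+\delta\}$. By $(*)$, so do the cells of all vertices inside the outer cycle. By (F2), all these cells have diameter at most $\delta$.

*Conditions (i) and (iii).* The first holds because adjacent cells intersect. The second follows from $(*)$.

*Condition (ii).* We have $|z_\rho|\le2\delta$. This is clear if $\rho=o$, and otherwise follows from $(*)$ applied to the double edge enclosing $o$.

Now let $u$ be an outer vertex, and consider the triangular face of $\mathcal G^\varepsilon$ just outside an outer edge at $u$. If $H_u\subset\mathbb D$, the cells of all three of its vertices would meet $\mathbb D$. The triangle shares an edge with the block $G_0$, so it would be an inner face of $G_0$, a contradiction. Hence $|z_u|\ge1-\delta$, and $|z_u-z_\rho|\ge1-3\delta\ge2/3$.

*Condition (iv).* Consider the $k$th ring of grid squares around the square containing $z_v$, for $k\ge0$. It has at most $8(k+1)$ squares. If $z_u$ lies in this ring and is counted in (iv), then $k\le3/\delta$ and
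$$
|z_u-z_v|\ge\max(2,k-1)\,\delta\ge(k+1)\delta/2 .
$$
So the sum in (iv) is at most
$$
\sum_{0\le k\le3/\delta}\frac{8(k+1)\cdot2A\delta^2}{(k+1)^2\delta^2/4}
=64A\sum_{0\le k\le3/\delta}\frac1{k+1}\le128A\log\frac1\delta .
$$

Lemma 5 now gives $M\ge c_1\log(1/\varepsilon)$ for some $c_1=c_1(\gamma)>0$. The bound $r_{\max}\le4/M$ from Theorem 1 already yields [1, Theorem 1.4]. Theorem 2 gives instead
$$
r_{\max}\le e^{(192-M)/36}\le e^{16/3}\,\varepsilon^{c_1/36}.
$$
Theorem 3 follows for any $0<c<\min(\alpha/2,\,c_1/36)$. ∎
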